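\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
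\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frj}{{\mathfrak j}}
\newcommand{\ffrm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}

\title{On self-duality in the \'etale cohomology of Shimura varieties of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $L$ be an imaginary CM or totally real field. To a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\mathbb A_L)$, a prime $p$ and an isomorphism $\iota:\Qbar_p\cong\bbC$, one can attach a Galois representation $r_{p,\iota}(\pi)$ \cite{HLTT,Sch15}. When $\pi$ satisfies no self-duality condition, this representation is obtained only as a $p$-adic limit. The introduction to \cite{HLTT} reports computations of Clozel and Harris which indicate that it cannot be found in the cohomology of a Shimura variety.

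Johansson and Thorne \cite{JT} made this expectation precise. They showed by example that some further hypothesis is needed \cite[Theorem 1.2]{JT}. Call a representation \emph{strongly irreducible} if it is irreducible on every open subgroup. Their main theorem \cite[Theorem 1.3]{JT} says that a strongly irreducible subquotient of the intersection cohomology of a Shimura variety is conjugate self-dual up to twist. It is conditional on two conjectures. The first attaches ${}^LG$-valued Galois representations to discrete cohomological automorphic representations, and matches them with $A$-parameters at infinity. The second is a consequence of Kottwitz's conjectural description of intersection cohomology.

In this paper we prove a version of that theorem which assumes no conjecture. Let $(G,X)$ be a Shimura datum with reflex field $E$, let $K$ be a neat level, and let $\cF_\tau$ be an algebraic local system. We treat three cohomology theories together, and put
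\[ \mathsf H_p=H^\ast(\Sh_{K,\Qbar},\cF_{\tau,p})\oplus H^\ast_c(\Sh_{K,\Qbar},\cF_{\tau,p})\oplus H^\ast(\Sh^{\min}_{K,\Qbar},j_{!\ast}\cF_{\tau,p}). \]
A strongly irreducible representation of $\Gamma_L$ \emph{appears in} $\mathsf H_p$ if, on some open subgroup of $\Gamma_L\cap\Gamma_E$, a character twist of it is a subquotient of $\mathsf H_p$.

\begin{theorem}\label{thm_main}
Suppose that $(G,X)$ is of abelian type. There is a set $\cP$ of primes of positive density, depending only on $(G,X,K,\tau)$, with the following property. Let $L$ be an imaginary CM or totally real field, let $p$ be a prime, and let $\rho:\Gamma_L\to\GL_n(\Qbar_p)$ be a strongly irreducible representation which appears in $\mathsf H_p$. Suppose that at least one of the following holds:
\begin{enumerate}
\item $\rho$ belongs to a compatible system.
\item $p\in\cP$.
\end{enumerate}
Then $\rho^c\cong\rho^\vee\otimes\chi$ for some character $\chi$.
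\end{theorem}

Here compatibility refers only to characteristic polynomials of Frobenius; see \S\ref{sec_notation}. In the first case $p$ is arbitrary. In neither case is there a condition on the level, on the residual representation, or on the automorphic representations that contribute to cohomology.

We deduce Theorem \ref{thm_main} from a statement about the whole monodromy group. This statement also gives a second obstruction to appearing in $\mathsf H_p$.

\begin{theorem}\label{thm_monodromy}
With the notation of Theorem \ref{thm_main}, let $p\in\cP$. Let $H$ be the Zariski closure of the image of $\Gamma_\bbQ$ in the semisimplification of $\Ind_{\Gamma_E}^{\Gamma_\bbQ}\mathsf H_p$. Then:
\begin{enumerate}
\item Complex conjugation acts on the derived group of $H^\circ$ as a Chevalley involution, up to an inner automorphism.
\item The Hodge--Tate cocharacter is regular in $H^\circ$.
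\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_examples}
Let $p$ be any prime. None of the following appears in $\mathsf H_p$, for any Shimura datum of abelian type, any level and any algebraic local system:
\begin{enumerate}
\item A representation $r_{p,\iota}(\pi)$ which is strongly irreducible and not conjugate self-dual up to twist.
\item The Tate module of a non-CM elliptic curve $A$ over a CM field which is not isogenous over $\Qbar$ to $A^c$. An example is a curve over $\bbQ(i)$ with $j$-invariant $1/(2+i)$.
\item The Tate module of an abelian variety $A$ over a number field with $\dim A\geq2$ and $\End(A_{\Qbar})=\bbZ$.
\end{enumerate}
\end{corollary}

The first part proves the assertion of Clozel and Harris, in the form given to it in \cite{JT}, for all Shimura varieties of abelian type. The third part, applied over $\bbQ$, shows that self-duality is not sufficient.

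One would like to have Theorem \ref{thm_main} for every Shimura datum and with neither of its two alternative hypotheses. We do not prove this. The assumption of abelian type is used in \S\ref{sec_geometry}, where we need Kuga varieties and Igusa stacks. Every subquotient of $\mathsf H_p$ is expected to belong to a compatible system, but for $p\notin\cP$ we have to assume it. We also determine only the outer class of complex conjugation on $H^\circ$, which is what self-duality requires; the conjectures of \cite{JT} predict the involution itself.

For particular groups, much of the conjectural picture used in \cite{JT} has been established by means of the trace formula; see for example \cite{Kot92,Mor10,KS}. For a regular, pure, polarized compatible system, Patrikis and Taylor \cite[Lemma 1.6]{PT} showed that the constituents are polarized at a positive density set of primes. Special cases of Theorem \ref{thm_main} can be approached by combining such results. We use the same kind of primes as \cite{PT}. However, we use neither the trace formula nor Galois representations attached to automorphic forms.

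Instead we reverse the `numerical coincidence' of \cite{CHT}, according to which the Taylor--Wiles method needs oddness and regularity. Adding level at Taylor--Wiles primes deforms the cohomology of the Shimura variety, with one parameter for each prime. Local-global compatibility at these primes, which follows from the work of Daniels, van Hoften, Kim and Zhang \cite{DHKZ}, shows that the Galois action really varies. The Greenberg--Wiles formula leaves room for so many deformations only if the generic monodromy group $J$ is odd and regular. We then pass from $J$ to its subgroup $H$ by a variant of \cite[Lemma 2.2]{JT}.

Several techniques are borrowed. Patching of complexes is due to Calegari and Geraghty \cite{CG}. We patch with an ultrafilter as in \cite{Sch18,Pan,NT}, and Galois duality in this setting was developed by Sweeting \cite{Swe}. Our use of parahoric level follows Thorne \cite{Tho} and Whitmore \cite{Whi}.

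The paper is arranged as follows. In \S\ref{sec_galois} we study monodromy groups of compatible systems. In \S\ref{sec_geometry} we collect the geometric input. In \S\ref{sec_families} we construct the deformations, and in \S\ref{sec_odd} we prove that their monodromy is odd. The results stated above are proved in \S\ref{sec_proofs}.

\subsection{Notation}\label{sec_notation}

Number fields are subfields of $\Qbar$, and $\Gamma_L=\Gal(\Qbar/L)$. For each $p$ we fix an embedding $\Qbar\to\Qbar_p$. We write $c$ for a complex conjugation and $\epsilon$ for the cyclotomic character; $\epsilon^{-1}$ has Hodge--Tate weight $1$. Galois representations are continuous, and a \emph{constituent} is an irreducible subquotient. Reductive groups may be disconnected. If $g$ is an element of a profinite group, then $g^\flat$ denotes its prime-to-$p$ part.

Two semisimple representations of $\Gamma_L$, over $\Qbar_p$ and $\Qbar_{p'}$, are \emph{companions} if they are unramified almost everywhere and some field isomorphism $\Qbar_p\cong\Qbar_{p'}$ matches their characteristic polynomials at almost all Frobenius elements. A representation \emph{belongs to a compatible system} if it has companions for a set of primes $p'$ of density one.

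For a finite Galois extension $F/\bbQ$, let $\cP(F)$ be the set of unramified primes whose Frobenius class is that of $c$. It has positive density, and $\cP(FF')\subset\cP(F)\cap\cP(F')$.

From now on, a variety $Z$ over a number field is regarded as a $\bbQ$-scheme. We write $H^\ast(Z)$ for the \'etale cohomology of $Z\times_\bbQ\Qbar$, with coefficients $\Qbar_p$ unless others are shown. This convention replaces the usual Galois representation by its induction to $\Gamma_\bbQ$.

\section{Polarizable and regular Galois representations}\label{sec_galois}

Let $\fra$ be a semisimple Lie algebra over an algebraically closed field of characteristic $0$. The automorphisms $\theta$ which act as $-1$ on some Cartan subalgebra all lie in one outer class. We call it the \emph{duality class}; it is characterized by the property that $V\circ\theta\cong V^\vee$ for every finite-dimensional representation $V$. An involution acting as $-1$ on a Cartan subalgebra is a \emph{Chevalley involution}. By a theorem of Cartan, any automorphism with $\theta^2=1$ satisfies
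\begin{equation}\label{eq_cartan}
\dim\fra^\theta\geq\tfrac12(\dim\fra-\rank\fra),
\end{equation}
with equality exactly for Chevalley involutions. These are the odd involutions of \cite{JT}.

An \emph{adjoint factor} of a reductive group $H$ is a minimal non-zero $H$-stable ideal of $[\frh,\frh]$. It is an irreducible representation of $H$. For a representation $r$ of $\Gamma_L$ over $\Qbar_p$, let $H(r)$ be the Zariski closure of the image of $(\Ind_{\Gamma_L}^{\Gamma_\bbQ}r)^{ss}$. The adjoint factors of $r$ are those of $H(r)$, taken up to $\Gamma_\bbQ$-equivariant isomorphism. This set is the union of the sets attached to the constituents of $r$. It is unchanged if we restrict $r$ to an open subgroup, twist it, dualize it, or take a positive tensor power.

\begin{definition}
An adjoint factor $\fra$ of $r$ is \emph{polarizable} if $c$ acts on it by an element of the duality class. It is \emph{regular} if it is Hodge--Tate at $p$ and the weight $0$ has multiplicity $\rank\fra$.
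\end{definition}

The first condition does not depend on the choice of $c$. Theorem \ref{thm_monodromy} says that every adjoint factor of $\mathsf H_p$ is polarizable and regular.

\begin{lemma}\label{lem_twist}
Let $L$ be imaginary CM or totally real, let $\rho$ be a strongly irreducible representation of $\Gamma_L$, and let $\frs$ be the derived Lie algebra of $H(\rho)$. If $\rho^c\cong\rho^\vee$ as $\frs$-modules, then $\rho$ is conjugate self-dual up to twist. This holds in particular if the adjoint factors of $\rho$ are polarizable.
\end{lemma}

\begin{proof}
Both $\rho^c$ and $\rho^\vee$ are algebraic representations of the closure of $\Gamma_L$ in $H(\rho)$, and both are irreducible under $\frs$. So $\Hom_\frs(\rho^\vee,\rho^c)$ is a line. The group $\Gamma_L$ acts on it by the required character.
\end{proof}

For the rest of this section, let $Z$ be a smooth projective $\bbQ$-scheme. Put $V_p=H^\ast(Z,\bbQ_p)^{ss}$, and let $H_p$ be the Zariski closure of the image of $r:\Gamma_\bbQ\to\GL(V_p)$. The grading by degree defines a central cocharacter $w$ of $H_p$. The Hodge--Tate decomposition defines an $H_p^\circ$-conjugacy class of cocharacters $\mu$. We use the following results of Serre \cite{Ser} (see also \cite[\S\S6--7]{LP}).
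\begin{itemize}
\item There is a finite Galois extension $F/\bbQ$ such that $r(\Gamma_F)\subset H_p^\circ$ for every $p$.
\item There is a power $\gamma\in\Gamma_F$ of a Frobenius element such that, for almost all $p$, the semisimple part of $r(\gamma)$ generates a Zariski dense subgroup of a maximal torus of $H_p$.
\end{itemize}

\begin{proposition}\label{prop_good_primes}
Fix such a field $F$ and an integer $\beta$. There is a finite Galois extension $F_1/\bbQ$ such that the following hold for almost all $p\in\cP(F_1)$:
\begin{enumerate}
\item For some complex conjugation $c$, there is $h\in r(c)H_p^\circ(\Qbar_p)$ with $h\mu h^{-1}=w\mu^{-1}$.
\item There is $g_0\in\Gamma_F$ with $g_0=g_0^\flat$ and $\epsilon(g_0)=1$ which has an eigenvalue of order greater than $\beta$ on every adjoint factor of $V_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding a copy of $\mathbb P^1$ to $Z$, we may assume that $\epsilon^{-1}$ occurs in $V_p$. Let $F_1$ be generated over $F$ by the eigenvalues of $\gamma$, which are Weil numbers independent of $p$. For $p\in\cP(F_1)$, a Frobenius lift $\varphi\in\Gamma_{\bbQ_p}$ agrees on $F_1$ with some complex conjugation $c$.

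Let $T\subset H_p$ be the maximal torus determined by $\gamma$. It is defined over $\bbQ_p$, and a character of $T$ is determined by its value at the semisimple part of $r(\gamma)$. By purity, $\varphi$ therefore acts on $X^\ast(T)$ by
\[ \lambda\mapsto\lambda^{-1}\epsilon^{-\langle\lambda,w\rangle}. \]
Choosing $\mu$ with values in $T$, we get ${}^\varphi\mu=w\mu^{-1}$. On the other hand, the Hodge--Tate decomposition of $V_p\otimes\bbC_p$ is stable under $r(\varphi)\otimes\varphi$. So $r(\varphi)\,{}^\varphi\mu\,r(\varphi)^{-1}$ is $H_p^\circ$-conjugate to $\mu$. Since $r(\varphi)\in r(c)H_p^\circ$, this proves (1).

A root $\alpha$ of $H_p$ is a ratio of two weights of $V_p$. Hence $\alpha(\gamma)$ lies in a finite set of algebraic numbers, independent of $p$, none of which is a root of unity. For large $p$, its reduction $a\in\overline\bbF_p^\times$ has order greater than $2\beta$. We have ${}^\varphi\alpha=\alpha^{-1}$, so $a^p=a^{-1}$ and $a^{p-1}=a^{-2}$. We can therefore take $g_0=(\gamma^{p-1})^\flat$.
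\end{proof}

The next result moves information from one prime to another. The argument about characters in its proof is due to Hui \cite{Hui}.

\begin{proposition}\label{prop_transfer}
Let $\rho:\Gamma_L\to\GL_n(\Qbar_p)$ be strongly irreducible, and suppose that its adjoint factors are adjoint factors of $V_p$. Let $\rho'$ be a companion of $\rho$ over $\Qbar_{p'}$. Then:
\begin{enumerate}
\item The adjoint factors of $\rho'$ are adjoint factors of $V_{p'}$.
\item If they are polarizable, and $L$ is imaginary CM or totally real, then $\rho$ is conjugate self-dual up to twist.
\end{enumerate}
\end{proposition}

\begin{proof}
The rank of the monodromy group of a semisimple representation is the dimension of the Zariski closure of its set of Frobenius polynomials. Companions therefore have the same rank.

Put $U=\rho^{\otimes n}\otimes(\det\rho)^{-1}$ and $I=\Ind_{\Gamma_L}^{\Gamma_\bbQ}U$, and define $U'$, $I'$ in the same way from $\rho'$. The group $H(I)^\circ$ is semisimple, and its adjoint factors are those of $\rho$. So $V_p\oplus I$ and $V_p$ have the same rank. The same is then true of $V_{p'}\oplus I'$ and $V_{p'}$. Thus $H(V_{p'}\oplus I')\to H(V_{p'})$ has finite kernel, which proves (1).

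We claim that $H(I')^\circ$ is semisimple. If not, it has a non-trivial character, some power of which comes from $H(V_{p'})^\circ$. This power gives a de Rham character $\psi'$ of infinite order of an open subgroup of $\Gamma_\bbQ$. Such a character comes from an algebraic Hecke character, so it has a companion $\psi$ over $\Qbar_p$. Adding $\psi'$ to $I'$ does not raise the rank, but adding $\psi$ to $I$ does. This contradiction proves the claim.

Under the hypothesis of (2), it follows that $U'^c\cong U'^\vee$ on an open subgroup. By the Chebotarev density theorem the same holds for $U$. Hence $(\tr\rho^c)^n=(\tr\rho^\vee)^n$ on the derived group of $H(\rho)^\circ$. This group is an irreducible variety, and the two traces agree at the identity, so they are equal on it. Lemma \ref{lem_twist} now applies.
\end{proof}

\section{Cohomology of Kuga varieties}\label{sec_geometry}

Let $(G,X)$ be of Hodge type, with a fixed symplectic embedding. Let $K$ be sufficiently small, put $S=\Sh_K(G,X)$, and let $A\to S$ be the resulting abelian scheme. Fix $k\geq1$, and let $f:Y\to S$ be the $k$-th fibre power of $A$. The sheaves $R^jf_\ast\bbQ_p$ are algebraic local systems. The Leray spectral sequence for $H_c^\ast(Y)$ degenerates, as one sees from the action of multiplication by an integer on $Y$.

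The variety $Y$ is a mixed Shimura variety. We use the following facts from \cite[Chapters 3, 7, 9, 12]{Pink}. There is a smooth projective toroidal compactification $\overline Y$ over $E$, whose boundary is a strict normal crossings divisor. The boundary, and every intersection of its components, is a finite union of \emph{boundary strata}. Each stratum is a quotient by a finite group of a mixed Shimura variety. The latter is a torsor under a torus, over a torsor under an abelian scheme, over the pure Shimura variety of a proper rational boundary component. The Tate module of this abelian scheme is an algebraic local system.

The pure Shimura varieties which occur here have dimension less than $\dim S$. Their components are points or components of Shimura varieties of Hodge type, because a boundary datum of $(G,X)$ embeds in a boundary datum of the Siegel datum. The Leray spectral sequence therefore gives:
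\begin{quote}
$(\ast)$ Each adjoint factor of $H_c^\ast$ of a boundary stratum is an adjoint factor of one of finitely many groups $\mathsf H_p$. These are attached to data of abelian type which have dimension less than $\dim S$ and do not depend on $p$.
\end{quote}
Let $Z$ be the disjoint union of $\overline Y$ and of all intersections of its boundary divisors. It is smooth and projective.

\begin{lemma}\label{lem_reduction}
\begin{enumerate}
\item Every constituent of $H_c^\ast(Y)$ occurs in $H^\ast(Z)$. Every constituent of $H^\ast(Z)$ occurs in $H^\ast_c(Y)$ or in $H_c^\ast$ of a boundary stratum.
\item The constituents of $H^i_c(S,R^jf_\ast\Qbar_p)$ have weight at most $i+j$. Those of smaller weight occur in $H_c^\ast$ of a boundary stratum.
\item Let $\mathsf H_p$ be attached to any Shimura datum of abelian type of positive dimension. We can choose $(G,X)$ of Hodge type and of the same dimension, together with $K$ and $k$, so that for every $p$ the adjoint factors of $\mathsf H_p$ are adjoint factors of $H^\ast(Z)$.
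\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the weight spectral sequence and excision. Part (2) follows from the exact sequence $H^{n-1}(\overline Y-Y)\to H_c^n(Y)\to H^n(\overline Y)$ and the purity of its last term.

For (3), let $(G_1,X_1)$ be the given datum; we may assume $\tau$ irreducible. Choose $(G,X)$ of Hodge type with a central isogeny $G^{\mathrm{der}}\to G_1^{\mathrm{der}}$ identifying the adjoint data. For small $K$, and over a suitable number field, each component of the given Shimura variety has a finite \'etale cover by a component $S^0$ of $S$ \cite[\S2.7]{Del}. The cover extends to a finite map of minimal compactifications. In each of the three theories, the cohomology of the component is thus a direct summand of that of $S^0$.

For $k$ large, the restriction of $\tau$ to $G^{\mathrm{der}}$ occurs in an exterior power of the sum of $k$ copies of the symplectic representation. So the pullback of $\cF_{\tau,p}$ to $S^0$ is geometrically isomorphic to a direct summand of some $R^jf_\ast\Qbar_p$. Both sheaves are geometrically irreducible, by the Borel density theorem, so they differ by a Galois character.

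It remains to treat the three cohomology groups of $S$ with coefficients in $R^jf_\ast\Qbar_p$. For $H_c^\ast$ we use (1), and for $H^\ast$ we use Poincar\'e duality. Finally, $f$ extends to a map $\overline Y\to S^{\min}$ by Borel's extension theorem. By the decomposition theorem, intersection cohomology is then a subquotient of $H^\ast(\overline Y)$. This is Galois equivariant, since the perverse filtration and the decomposition by supports are canonical.
\end{proof}

Choose a finite set of primes $\Sigma_0\ni2$ with the following properties. Over $\bbZ[1/\Sigma_0]$, the closure of $G$ in the symplectic similitude group is reductive, and $K=K_{\Sigma_0}\prod_{\ell\notin\Sigma_0}G(\bbZ_\ell)$. Over the same ring, $A\to S$ extends to an abelian scheme over a smooth base, and $\overline Y$ extends to a smooth projective compactification of its $k$-th power with relative strict normal crossings boundary. Put $d_Y=\dim Y$.

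\begin{lemma}\label{lem_good_reduction}
Let $p\notin\Sigma_0$, and let $Q$ be a finite set of primes outside $\Sigma_0\cup\{p\}$. Let $K'\subset K$ contain the principal congruence subgroup of level $\prod_{q\in Q}q$. Then the constituents of $H^\ast_c(S_{K'},R^jf_\ast\Qbar_p)$ are unramified outside $\Sigma_0\cup Q\cup\{p\}$, and are crystalline at $p$ with Hodge--Tate weights in $[0,d_Y]$.
\end{lemma}

\begin{proof}
Let $\ell\notin\Sigma_0\cup Q$. The cover $Y_{K'}\to Y$ becomes trivial when the groups $A[q]$ do, so it extends to a finite \'etale cover over $\bbZ_\ell$. It is tame along the boundary, whose generic points have characteristic $0$. By Abhyankar's lemma \cite[Theorem 7.6]{Ill}, it extends to a Kummer \'etale cover of $\overline Y_{\bbZ_\ell}$. This cover is log smooth over $\bbZ_\ell$, with the trivial log structure on the base. A log blow-up \cite{Niz} turns it into a smooth proper scheme with relative strict normal crossings boundary. So the constituents of $H^\ast_c(Y_{K'})$ are unramified at $\ell$ if $\ell\neq p$. If $\ell=p$, the group $H^\ast_c(Y_{K'})$ is crystalline with weights in $[0,d_Y]$, by the comparison theorem for the complement of a relative normal crossings divisor \cite{Fal89}.
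\end{proof}

Let $X^\ast$ and $X_\ast$ be the character and cocharacter lattices of $G_{\Qbar}$, and let $W$ be its Weyl group. Let $\Omega\subset X_\ast$ be the finite set of conjugates, under $W$ and $\Gamma_\bbQ$, of the Hodge cocharacter $\mu_X$ and its inverse. Fix a finite Galois extension $F/\bbQ$ which contains $E$, splits $G$, and makes the monodromy of $H^\ast(Z)$ connected for every $p$.

\begin{proposition}\label{prop_local_global}
Suppose that $p\nmid|\pi_0(Z(G))|$. Let $q\notin\Sigma_0\cup\{p\}$ split completely in $F$, and fix a square root of $q$ in $\Qbar_p$. Let $T$ be a split maximal torus of $G_{\bbQ_q}$, and let $\chi$ be a smooth character of $T(\bbQ_q)$. For a level $K'=K'^qK'_q\subset K$, consider the generalized eigenspace in $H_c^\ast(S_{K'},R^jf_\ast\Qbar_p)$ on which the Bernstein centre of $G(\bbQ_q)$ has the same character as on the normalized induction of $\chi$.

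Let $\gamma$ be an element of the Weil group of $\bbQ_q$, with image $a\in\bbQ_q^\times$. Then each eigenvalue of $\gamma$ on this space has the form $\chi(\omega(a))|a|^{e/2}$ with $\omega\in\Omega$. Here $e$ is a fixed integer, whose value will not matter.
\end{proposition}

\begin{proof}
This is a version with coefficients of \cite[Theorem II]{DHKZ}. We deduce it from the torsion statement in the usual way (compare \cite{Kos}), working with one place of $E$ above $q$ at a time.

By \cite[Theorem IV]{DHKZ}, the cohomology complex with infinite level at $q$ and constant $p$-power torsion coefficients is, up to shift and a half-integral Tate twist, of the form $i_1^\ast T_{\mu_X}(\mathcal G)$. Here $\mathcal G$ is a complex on $\mathrm{Bun}_G$, $T_{\mu_X}$ is a Hecke operator, and $i_1$ is the inclusion of the trivial stratum. The isomorphism is equivariant for $G(\bbQ_q)$ and the Weil group. By \cite[Theorem X.0.1]{FS}, $T_{\mu_X}$ is the spectral action of a vector bundle with Weil group action on the stack of $L$-parameters. The weights of the corresponding representation of $\widehat G$ lie in $\Omega$.

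Let $P_\gamma$ be the characteristic polynomial of $\gamma$ on this bundle, including the Tate twist. Its coefficients map to the integral Bernstein centre of $G(\bbQ_q)$. By the Cayley--Hamilton theorem, $P_\gamma(\gamma)$ kills cohomology with constant $p$-power torsion coefficients, at any level which is pro-$q$ at $q$.

The dual of $R^jf_\ast(\bbZ/p^n)$ becomes constant at a deeper level at $p$. By the Hochschild--Serre spectral sequence, $P_\gamma(\gamma)^{2\dim S+1}$ kills its cohomology for every $n$. It therefore kills the cohomology of $(R^jf_\ast\Qbar_p)^\vee$, at any level. The Fargues--Scholze parameter of a subquotient of the normalized induction of $\chi$ is the parameter of $\chi$ \cite[Theorem I.9.6]{FS}, so the roots of $P_\gamma$ have the stated form. Since $\Omega=-\Omega$, the proposition follows by Poincar\'e duality.
\end{proof}

\section{Taylor--Wiles families}\label{sec_families}

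We keep the notation of \S\ref{sec_geometry}. In this section and the next, $p$ is a prime satisfying
\begin{equation}\label{eq_large}
p\notin\Sigma_0,\qquad p\geq2d_Y+2,\qquad p\nmid|W|\cdot|\pi_0(Z(G))|.
\end{equation}
Let $\cO$ be the ring of integers in a finite extension of $\bbQ_p$, with residue field $\bbF$. We view $\bbF^\times$ inside $\cO^\times$ by Teichm\"uller lifts.

\subsection{Auxiliary level}

The following lemma specifies the direction in which we deform at an auxiliary prime.

\begin{lemma}\label{lem_direction}
There is an integer $\beta$, independent of $p$ and $\bbF$, such that for each $s\in\Hom(X_\ast,\bbF^\times)$ there is $\nu_s\in X^\ast$ with the following properties. In (2) and (3), the $\omega_i$ are arbitrary elements of $\Omega$.
\begin{enumerate}
\item The stabilizer $W_s$ of $s$ fixes $\nu_s$.
\item If $s(\omega_1-\omega_2)=s(\omega_3-\omega_4)$, then $\langle\nu_s,\omega_1-\omega_2\rangle=\langle\nu_s,\omega_3-\omega_4\rangle$.
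\item If $s(\omega_1-\omega_2)$ has order greater than $\beta$, then $\langle\nu_s,\omega_1-\omega_2\rangle\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi\subset X_\ast$ be the finite set of all $\omega_1-\omega_2-\omega_3+\omega_4$, together with all $x-ux$ for $u\in W$ and $x$ in a fixed basis. Let $\beta$ bound the order of the torsion subgroup of $X_\ast/\bbZ\Xi'$ for every subset $\Xi'\subset\Xi$. Put $\Xi_s=\Xi\cap\ker s$. Choose $\nu_s$ to vanish on $\Xi_s$, and on no element of $\Xi$ outside $\bbQ\Xi_s$. Then (1) and (2) hold. If $x\in X_\ast\cap\bbQ\Xi_s$, then $s(x)$ has order at most $\beta$, which gives (3).
\end{proof}

We fix such a choice for each $s$. By (2), the formula $\kappa_s(s(\omega))=\langle\nu_s,\omega\rangle$ defines a function $\kappa_s:s(\Omega)\to\bbZ$.

Fix $j$ and put $\cF=R^jf_\ast\cO$. Let $\ffrm$ be a maximal ideal of the spherical Hecke algebra away from $\Sigma_0\cup\{p\}$, in the support of $H_c^\ast(S,\cF)$. Choose a Hecke operator $T_\ffrm$ such that $\lim T_\ffrm^{n!}$ is the projector onto
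\[ C_\emptyset=R\Gamma_c(S,\cF)_\ffrm. \]
We apply the projector $\lim T_\ffrm^{n!}$ at all the levels below. Let $F'/\bbQ$ be a finite Galois extension containing $F(\zeta_p)$ such that $\Gamma_{F'}$ acts trivially on $H^\ast(C_\emptyset\otimes^L\bbF)$. Let $\Sigma$ be a finite set containing $\Sigma_0$, $p$, the primes ramified in $F'$, and the primes involved in $T_\ffrm$.

For a finite set of primes $Q$, let $\Pi_Q$ be the Galois group over $\bbQ$ of the maximal pro-$p$ extension of $F'$ unramified outside $\Sigma\cup Q$. By class field theory, its number of topological generators is bounded in terms of $|Q|$.

A \emph{Taylor--Wiles prime} is a prime $q\notin\Sigma$ which splits completely in $F(\zeta_p)$. It comes with a choice of decomposition group, of a geometric Frobenius lift $\phi_q$, and of a generator $\sigma_q$ of a pro-$p$ Sylow subgroup of inertia. Let $\Delta_q$ be the maximal $p$-power quotient of $\bbF_q^\times$, and let $\delta_q\in\Delta_q$ be the image of $\sigma_q$. We use the square root of $q$ which is $1$ modulo $p$. Let $s_q\in\Hom(X_\ast,\bbF^\times)$ represent the Satake parameter of $\ffrm$ at $q$. Its $W$-orbit is defined over the residue field of $\ffrm$, so one enlargement of $\cO$ makes this possible for all $q$. Put $\nu_q=\nu_{s_q}$.

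Let $P$ be a parabolic subgroup of $G_{\bbZ_q}$ with Levi subgroup $M\supset T$, where $W_M$ is the stabilizer of $\nu_q$. Then $\nu_q$ is a character of $M$. Let $K_0(q)\subset G(\bbZ_q)$ be the inverse image of $P(\bbF_q)$. Using the map $\bbQ_q^\times\to\Delta_q$ which sends $q$ to $1$, we obtain homomorphisms from $M(\bbQ_q)$ and $K_0(q)$ to $\Delta_q$, again written $\nu_q$.

For a finite set $Q$ of Taylor--Wiles primes, put $\Delta_Q=\prod_{q\in Q}\Delta_q$, and let $K_0(Q)\subset K$ have component $K_0(q)$ at each $q\in Q$. Let $K_0(q)$ act on $\cO[\Delta_Q]$ by $\nu_q^{-1}$, and form the perfect complex of $\cO[\Delta_Q]$-modules
\[ R\Gamma_c(S_{K_0(Q)},\cF\otimes\cO[\Delta_Q]). \]
In the derived category, it has commuting actions of $\Gamma_\bbQ$ and, for each $q\in Q$, of the $P$-positive part of the spherical Hecke algebra $\cO[X_\ast]^{W_M}$ of $M$. The latter acts by the usual normalized double coset operators, twisted by $\nu_q^{-1}$. On smooth representations, these operators are compatible with passage to the normalized Jacquet module; see \cite[\S\S6--7]{BK} and \cite[\S3]{Tho}. We define $C_Q$ by localizing, for each $q\in Q$, at the maximal ideal given by $s_q$.

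\begin{proposition}\label{prop_finite_level}
\begin{enumerate}
\item If $Q_1\subset Q$, there is a Galois equivariant isomorphism $C_Q\otimes^L_{\cO[\Delta_Q]}\cO[\Delta_{Q_1}]\cong C_{Q_1}$.
\item Let $\psi:\Delta_Q\to\Qbar_p^\times$ be a character. Every constituent of $H^\ast(C_Q\otimes_\psi\Qbar_p)$ factors through $\Pi_Q$, and is crystalline at $p$ with weights in $[0,d_Y]$. For $q\in Q$, the eigenvalues of $\phi_q^\flat\sigma_q$ on it have the form $a\,\psi(\delta_q)^{\kappa_{s_q}(a)}$ with $a\in s_q(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we use induction on $|Q|$ and may take $Q_1=Q-\{q\}$. Put $s=s_q$. Pullback followed by localization maps the right side to the left. It is enough to show that this map is a quasi-isomorphism after tensoring with $\bbF$.

Let $\cM$ be the corresponding cohomology over $\bbF$ with Iwahori level at $q$, before localization at $q$. Since $q\equiv1\bmod p$, the Iwahori--Hecke algebra over $\bbF$ is $\bbF[X_\ast\rtimes W]$. Since $p\nmid|W|$, the cohomology groups at levels $G(\bbZ_q)$ and $K_0(q)$ are $\cM^W$ and $\cM^{W_M}$. The invariant Laurent polynomials act on them through $\bbF[X_\ast]$ \cite[\S3]{Tho}. By induction $\cM^W\cong H^\ast(C_\emptyset\otimes^L\bbF)$, so it is supported on the orbit $Ws$. Let $\cM_s$ be the generalized $s$-eigenspace of $X_\ast$. Projection to $\cM_s$ identifies $\cM^W$ with $\cM_s^{W_s}$, and identifies the localization of $\cM^{W_M}$ with $\cM_s^{W_s\cap W_M}$. As $W_s\subset W_M$, this proves (1).

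By (1), the residual constituents of the representations in (2) occur in $H^\ast(C_\emptyset\otimes^L\overline\bbF)$. So $\Gamma_{F'}$ acts on them through a pro-$p$ group, and the first assertions follow from Lemma \ref{lem_good_reduction}.

Suppose that an irreducible representation of $G(\bbQ_q)$ contributes to $H^\ast(C_Q\otimes_\psi\Qbar_p)$. The twist of its Jacquet module by $(\psi\circ\nu_q)^{-1}$ then has an unramified subquotient, whose Satake parameter is integral and reduces to $s_q$. The representation therefore has supercuspidal support $\chi=\chi_0\cdot(\psi\circ\nu_q)$, with $\chi_0$ unramified and reducing to $s_q$. The characters of the Weil group in Proposition \ref{prop_local_global} are then unit-valued. They extend to the decomposition group, and by continuity so does the conclusion of that proposition. The character indexed by $\omega$ takes the value $s_q(\omega)$ at $\phi_q^\flat$, and the value $\psi(\delta_q)^{\langle\nu_q,\omega\rangle}$ at $\sigma_q$.
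\end{proof}

\subsection{Passage to the limit}

Fix a non-principal ultrafilter on the positive integers $m$. Limits in $m$, and the phrase `for most $m$', refer to it. A \emph{Taylor--Wiles datum} $\cQ$ consists of sequences $(q_{1,m})_m,\dots,(q_{r,m})_m$ of Taylor--Wiles primes, each tending to $1$ in $\bbZ_p$, such that $Q_m=\{q_{1,m},\dots,q_{r,m}\}$ has $r$ elements. Let $s_i$ be the value taken by $s_{q_{i,m}}$ for most $m$.

A sequence of continuous homomorphisms from the groups $\Pi_{Q_m}$ to a fixed finite group has a limit, which is a homomorphism on $\prod_m\Gamma_\bbQ$. Let $\Pi_\cQ$ be the completion of this product with respect to the kernels of all such limits. It is a topologically finitely generated profinite group. Its continuous homomorphisms to a finite group correspond to sequences as above, two sequences being identified if they agree for most $m$. We note some consequences.
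\begin{itemize}
\item The diagonal map $\Gamma_\bbQ\to\Pi_\cQ$ is continuous on each decomposition group $D_v$, $v\in\Sigma$, since $D_v$ is topologically finitely generated.
\item The sequences $(\phi_{q_{i,m}})$ and $(\sigma_{q_{i,m}})$ define elements $\phi_i,\sigma_i\in\Pi_\cQ$. They commute, because $q_{i,m}\to1$, so they define a map from $D_i=\widehat\bbZ\times\bbZ_p$ to $\Pi_\cQ$. We call the second factor the inertia group.
\item If $\cQ\subset\cQ'$, then $\Pi_\cQ$ is the quotient of $\Pi_{\cQ'}$ by the closed normal subgroup generated by the new elements $\sigma_i$.
\item If $g\in\Pi_\cQ$ acts trivially on $F(\zeta_{p^\infty})$, we can add to $\cQ$ a sequence of primes whose Frobenius element maps to $g$. Indeed, the Chebotarev density theorem allows this in each finite quotient. There are only countably many finite quotients, so a diagonal argument applies.
\end{itemize}

Put $\Lambda=\cO[[t_1,\dots,t_r]]$, with maximal ideal $\frn$. It maps onto $\cO[\Delta_{Q_m}]$ by $1+t_i\mapsto\delta_{q_{i,m}}$, and the kernels tend to $0$. Let $\cK\supset\Qbar_p$ be an algebraic closure of $\Frac\Lambda$, and let $\overline\Lambda$ be the integral closure of $\Lambda[1/p]$ in $\cK$. Suppose that a representation $\varrho$ over $\cK$ has trace in $\overline\Lambda$, and let $z:\overline\Lambda\to\Qbar_p$ be a $\Qbar_p$-algebra map. Then $z\circ\tr\varrho$ is the trace of a semisimple representation, which we call a \emph{specialization} of $\varrho$. It is a specialization \emph{at $0$} if $z(t_i)=0$ for all $i$.

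\begin{proposition}\label{prop_limit}
To each datum $\cQ$ one can attach a function $\Theta_\cQ:\Pi_\cQ\to\Lambda$ of the form $\sum_\varrho m_\varrho\tr\varrho$. The $m_\varrho$ are non-zero integers, and the $\varrho$ are finitely many distinct irreducible representations over $\cK$, of dimension bounded independently of $\cQ$. The following hold:
\begin{enumerate}
\item $\Theta_\emptyset$ is the character of $\sum(-1)^iH^i(C_\emptyset\otimes\Qbar_p)$. If $\cQ\subset\cQ'$, then setting the new variables equal to $0$ takes $\Theta_{\cQ'}$ to $\Theta_\cQ$.
\item For each $\varrho$ there is an integer $i$ such that every constituent of a specialization of $\varrho$ at $0$ occurs in $H^i(C_\emptyset\otimes\Qbar_p)$.
\item The image $R$ of $\Lambda[\Pi_\cQ]$ in $\prod_\varrho\End(\varrho)$ is finite over $\Lambda$, and $\Pi_\cQ\to R^\times$ is continuous. Any $R$-module which is finite free over $\bbZ_p$ is a lattice in a crystalline representation of $D_p$ with weights in $[0,d_Y]$.
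\item The eigenvalues $a$ of $\varrho(\phi_i^\flat)$ lie in $s_i(\Omega)$. On the $a$-eigenspace, $\varrho(\sigma_i)$ has the single eigenvalue $(1+t_i)^{\kappa_{s_i}(a)}$.
\end{enumerate}
\end{proposition}

We call the representations $\varrho$ the \emph{generic constituents} of $\cQ$.

\begin{proof}
Represent each $C_{Q_m}$ by a minimal complex of free modules. By Proposition \ref{prop_finite_level}, we can choose bases in which these all reduce to one minimal model of $C_\emptyset$. Let $n_0$ be its total rank. Lift the matrices of the differentials to $\Lambda$ and take their limits. This gives a complex $C$ of free $\Lambda$-modules with $C\otimes_\Lambda\cO=C_\emptyset$. Limits of chain maps and homotopies give an action of $\prod_m\Gamma_\bbQ$ on $C$ in the homotopy category. On $H^\ast(C_\emptyset)$, a sequence acts through its limit in $\Gamma_\bbQ$.

Let $\Theta_\cQ$ be the alternating trace of this action. It is the limit of the alternating traces $\Theta_m:\Gamma_\bbQ\to\cO[\Delta_{Q_m}]$. It is also the character of the virtual representation $\sum(-1)^iH^i(C\otimes\cK)$, so it has the stated form, with $\dim\varrho\leq n_0$. Part (1) follows from Proposition \ref{prop_finite_level}(1).

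For (2), choose $i$ such that $\varrho$ occurs in $H^i(C\otimes\cK)$. Given $z$, choose a valuation ring $\mathcal V$ of $\cK$ containing $\overline\Lambda$ with centre $\ker z$, and let $k_{\mathcal V}$ be its residue field. The torsion-free quotient of $H^i(C\otimes\mathcal V)$ is a finite free lattice in $H^i(C\otimes\cK)$. Its reduction is a subquotient of $H^i(C\otimes k_{\mathcal V})=H^i(C_\emptyset\otimes k_{\mathcal V})$. This proves (2).

The algebra $R$ is the quotient of the group algebra by the radical of the form $\Theta_\cQ(xy)$. It is a subquotient of the endomorphism ring of $C$, hence finite over $\Lambda$. Define $R_m$ in the same way from $\Theta_m$. As a left Galois module, $R_m$ is a lattice in a sum of the constituents considered in Proposition \ref{prop_finite_level}(2). So it factors through $\Pi_{Q_m}$ and is crystalline with weights in $[0,d_Y]$.

Let $R^{(l)}$ and $R_m^{(l)}$ be the quotients by the radicals of these forms modulo $\frn^l$. For fixed $l$ and most $m$, the ring $R_m^{(l)}$ is a subquotient of the endomorphism ring of $C/\frn^l$, so it has bounded order. It follows that $R_m^{(l)}\cong R^{(l)}$ for most $m$, compatibly with $D_p$, and that the action on $R^{(l)}$ factors through a finite quotient of $\Pi_\cQ$. Pairing with a set of generators embeds $R$ in a finite free $\Lambda$-module. By the Artin--Rees lemma, the quotients $R^{(l)}$ therefore define the $\frn$-adic topology of $R$. Thus $\Theta_\cQ$ and the $\varrho$ are defined on $\Pi_\cQ$, and the continuity in (3) holds.

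If $N$ is an $R$-module which is finite free over $\bbZ_p$, then $N/p^n$ is a module over some $R^{(l)}$. It is therefore a quotient of a crystalline lattice with weights in $[0,d_Y]$. A lattice with this property for all $n$ is itself crystalline with weights in that range \cite[Theorem 1.0.2]{Liu}. This completes (3).

Finally, Proposition \ref{prop_finite_level}(2) gives identities in the rings $R_m$ whose limit in $R$ is
\[ \prod_{a\in s_i(\Omega)}\bigl(\phi_i^\flat\sigma_i-a(1+t_i)^{\kappa_{s_i}(a)}\bigr)^{n_0}=0. \]
The elements $\phi_i^\flat$ and $\sigma_i$ commute. The first has finite order prime to $p$. The second generates a pro-$p$ group, so its eigenvalues are residually $1$. This gives (4).
\end{proof}

We also need the Greenberg--Wiles formula for $\Pi_\cQ$. Below, $v$ runs over $\Sigma$ and over the indices of $\cQ$. At an index $i$, the local pairing is the cup product on $D_i$.

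\begin{lemma}\label{lem_GW}
Let $V$ be a representation of $\Pi_\cQ$ over a finite extension of $\bbQ_p$, such that $V$ and $V^\vee(1)$ have no non-zero invariants. Choose subspaces $\cL_v\subset H^1(D_v,V)$. Then the corresponding Selmer groups satisfy
\[ \dim H^1_\cL(V)-\dim H^1_{\cL^\perp}(V^\vee(1))=\sum_v\bigl(\dim\cL_v-\dim V^{D_v}\bigr)-\dim V^{c}. \]
\end{lemma}

\begin{proof}
A finite $p$-primary $\Pi_\cQ$-module $N$ is a $\Pi_{Q_m}$-module for most $m$. Cocycles are homomorphisms to a finite semidirect product, so $H^1(\Pi_\cQ,N)=H^1(\Pi_{Q_m},N)$ for most $m$. The latter is the usual cohomology group with ramification restricted to $\Sigma\cup Q_m$. Since $q_{i,m}\to1$, the presentation of the tame Galois group identifies $H^\ast(\bbQ_{q_{i,m}},N)$ with $H^\ast(D_i,N)$ for most $m$, compatibly with cup products. The formula for finite modules \cite[Theorem 8.7.9]{NSW} therefore holds for $\Pi_\cQ$.

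Apply it to $V_0/p^n$, where $V_0\subset V$ is a stable lattice. At $v$, use the image of the inverse image of $\cL_v$ in $H^1(D_v,V_0)$. The cohomology groups of $V_0$ and $V/V_0$ which intervene are respectively finitely and cofinitely generated. So each group in the formula has order $p^{nd+O(1)}$, where $d$ is the $\bbQ_p$-dimension of the corresponding space for $V$. Now let $n\to\infty$.
\end{proof}

\section{Oddness of the generic monodromy}\label{sec_odd}

In this section we prove the following theorem. Fix an element $g_0\in\Gamma_F$ with $g_0=g_0^\flat$ and $\epsilon(g_0)=1$.

\begin{theorem}\label{thm_odd}
Let $\rho$ be an irreducible representation with non-zero multiplicity in $\sum(-1)^iH^i(C_\emptyset\otimes\Qbar_p)$. Then there are a reductive group $J\subset\GL_n$, an integer $i$, and a semisimple representation $\varrho_0:\Gamma_\bbQ\to J(\Qbar_p)$ with the following properties:
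\begin{enumerate}
\item $\rho$ is a constituent of $\varrho_0$, every constituent of $\varrho_0$ occurs in $H^i_c(S,\cF)\otimes\Qbar_p$, and the image of $\varrho_0$ meets every component of $J$.
\item Let $\fra$ be an adjoint factor of $J$ on which $\varrho_0(g_0)$ has an eigenvalue of order greater than $\beta$. Then $\varrho_0(c)$ acts on $\fra$ as a Chevalley involution, and the centralizer in $\fra$ of the Hodge--Tate cocharacter is a Cartan subalgebra.
\end{enumerate}
\end{theorem}

We first spread a generic constituent $\varrho$ out into a family. Let $J\subset\GL_n$ be the Zariski closure of its image. It is reductive, so after conjugation we may assume that it is defined over $\Qbar$. Choose topological generators $\gamma_1,\dots,\gamma_e$ of $\Pi_\cQ$ which span $R$ over $\Lambda$. The morphism $h\mapsto(h\varrho(\gamma_l)h^{-1})_l$ defines a ring homomorphism
\[ \Lambda\otimes_\cO\Qbar_p[J^e]\to\cK[J^\circ]. \]
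Let $B$ be its image, which is a domain, and put $\cY=\Spec B$. We obtain a representation $\varrho_\cY:\Pi_\cQ\to J(B)$, which comes from a $\Lambda$-algebra map $R\to M_n(B)$.

By a \emph{point} of $\cY$ we mean a $\Qbar_p$-algebra map $y:B\to\Qbar_p$. The image of $\Lambda$ under $y$ is finite over $\cO$, so $y$ gives a continuous representation $\varrho_y$. For an adjoint factor $\fra$ of $J$, we write $\fra_y$ for $\fra$ with the action of $\Ad\varrho_y$.

\begin{lemma}\label{lem_family}
\begin{enumerate}
\item Every specialization of $\varrho$ is isomorphic to some $\varrho_y$, with $y$ above the same point of $\Spec\Lambda$. Every semisimple $\varrho_y$ is a specialization of $\varrho$.
\item Every non-empty open subset of $\cY$ has a point $y$ such that $\varrho_y$ has Zariski dense image in $J$.
\item The map $\Pi_\cQ\to\pi_0(J)$ defined by $\varrho_y$ does not depend on $y$. Nor do the eigenvalues on $\fra_y$ of an element of finite order, or the Hodge--Tate weights of $\fra_y$.
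\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\Qbar_p[J^e]^{J^\circ}$ is finite over the subring generated by traces of words in the $e$ matrices and their inverses \cite{Vin}. Since $J^\circ$ is linearly reductive, it follows that $B^{J^\circ}\subset\overline\Lambda$. The fibre of $\cY$ over a point of $\Spec B^{J^\circ}$ is a non-empty closed invariant subscheme of $J^e$, so it contains a closed orbit. A tuple with closed orbit generates a group with reductive Zariski closure \cite{Ric}. This proves the first assertion of (1). For the second, extend $y$ from $B^{J^\circ}$ to $\overline\Lambda$.

Countably many non-zero elements of $B$ are simultaneously non-zero at some point. Indeed, Noether normalization, after inverting an element of $\Lambda$, reduces this to the case of a polynomial ring over $\Lambda\otimes\Qbar_p$, where it follows from Baire's theorem. So we can choose $y$ in the given open set which is injective on the $\Qbar$-algebra generated by the entries of the $\varrho_\cY(\gamma_l)$. Zariski density is unaffected by extension of the base field, so this proves (2).

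The first two assertions of (3) hold because $\cY$ is connected. Applied to elements of order prime to $p$, the second shows that the semisimplified reduction of $\fra_y$ is independent of $y$. By Proposition \ref{prop_limit}(3), $\fra_y$ is crystalline with weights in $[-d_Y,d_Y]$. This interval has length at most $p-2$, so the weights are determined by the semisimplified reduction \cite{FL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
\emph{Step 1: a maximal family.} Consider the pairs $(\cQ,\varrho)$ in which $\varrho$ is a generic constituent of $\cQ$, and $\rho$ is a constituent of a specialization of $\varrho$ at $0$. The pair $(\emptyset,\rho)$ is one. Choose a pair with $\dim\varrho$ maximal and, subject to this, with $\dim J$ maximal. Let $\varrho_0$ be the specialization containing $\rho$, realized at a point of $\cY$. Part (1) of the theorem follows from Proposition \ref{prop_limit}(2) and Lemma \ref{lem_family}.

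Fix a point $z$ of $\cY$ such that $\varrho_z$ has Zariski dense image in $J$. Maximality has the following consequence:
\begin{quote}
$(\dagger)$ For each $\cQ'\supset\cQ$ there are a generic constituent $\varrho'$ of $\cQ'$, with group $J'$, and a point $y_0$ of its family $\cY'$, such that $\varrho'_{y_0}$ is isomorphic to $\varrho_z$ and has Zariski dense image in $J'$.
\end{quote}
To see this, extend the map $\Lambda'\to\Lambda$ which kills the new variables to a $\Qbar_p$-algebra map $\overline{\Lambda'}\to\overline\Lambda$. By Proposition \ref{prop_limit}(1), $\varrho$ is a constituent of the specialization of some $\varrho'$ along this map. Then $(\cQ',\varrho')$ is one of our pairs, so $\dim\varrho'=\dim\varrho$. Hence $\varrho_z$ is a specialization of $\varrho'$, and is realized at a point $y_0$. Thus $J$ is conjugate to a subgroup of $J'$ which meets every component. This subgroup is all of $J'$, since $\dim J'\leq\dim J$.

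Let $\fra$ be as in part (2). Let $d^-$ be the number of negative Hodge--Tate weights of $\fra_y$, counted with multiplicity, and let $d^c=\dim\fra_y^c$. Neither depends on $y$. The Hodge--Tate grading comes from a cocharacter of $J$, so by (\ref{eq_cartan}) we have
\[ d^-\leq\tfrac12(\dim\fra-\rank\fra)\leq d^c. \]
Part (2) says that both inequalities are equalities. It is therefore enough to prove that $d^c\leq d^-$.

\medskip
\emph{Step 2: a regular element.} The constituents of $\varrho_0$ occur in $H^\ast(Z)$, so $\varrho_0(\Gamma_F)\subset J^\circ$. By Lemma \ref{lem_family}(3), $\varrho_z$ also sends every element acting trivially on $F$ into $J^\circ$. Let $\Pi^1\subset\Pi_\cQ$ be the subgroup acting trivially on $F'(\zeta_{p^\infty})$. It is a normal pro-$p$ subgroup, and the Zariski closure of $\varrho_z(\Pi^1)$ contains the derived group of $J^\circ$. So we can choose $g\in g_0\Pi^1$ such that $\varrho_z(g)$ is regular semisimple in $J^\circ$.

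Let $T_J$ be the maximal torus containing $\varrho_z(g)$. The elements $g^\flat$ and $g_0$ have finite order prime to $p$ and agree modulo $\Pi^1$, so they have the same eigenvalues on $\fra_z$. Thus there is a root $\alpha$ of $T_J$ in $\fra$ such that $\alpha(g^\flat)$ has order greater than $\beta$.

Call $s\in\Hom(X_\ast,\bbF^\times)$ \emph{relevant} if the eigenvalues of $\varrho_z(g^\flat)$ lie in $s(\Omega)$. For such $s$, let $N_s\in M_n(\Qbar_p)$ act by $\kappa_s(a)$ on the $a$-eigenspace. We claim that the linear form $\tr(N_s\,\cdot\,)$ is non-zero on $\fra$.

For a weight $\lambda$ of $T_J$ on $\Qbar_p^n$, let $m_\lambda$ be its multiplicity and put $\kappa(\lambda)=\kappa_s(\lambda(g^\flat))$. By Lemma \ref{lem_direction}(2), the difference $\kappa(\lambda+\alpha)-\kappa(\lambda)$ takes the same value $\kappa_0$ whenever $\lambda$ and $\lambda+\alpha$ are both weights. By Lemma \ref{lem_direction}(3), $\kappa_0\neq0$. Pair each weight with its reflection in $\alpha$. Since $\alpha$-strings of weights are unbroken, we find
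\[ \tr(N_s\,d\alpha^\vee)=\sum_\lambda m_\lambda\kappa(\lambda)\langle\lambda,\alpha^\vee\rangle=\frac{\kappa_0}{2}\sum_\lambda m_\lambda\langle\lambda,\alpha^\vee\rangle^2\neq0. \]
This proves the claim.

\medskip
\emph{Step 3: new primes.} Put $U=\Pi^1\cap\ker\varrho_z$. The group $\Pi_\cQ/U$ has a faithful semisimple $p$-adic representation, so its Lie algebra is reductive. The derivative of $\epsilon$ is non-zero, and so is non-zero on the centre of this Lie algebra. Hence some open subgroup of $\Pi_\cQ/U$ has a central element acting on $\fra_z(1)$ by a scalar different from $1$. It follows that $H^1(\Pi_\cQ/U,\fra_z(1))=0$.

Let $x$ be a cocycle with non-zero class in $H^1(\Pi_\cQ,\fra_z(1))$. Then $x(U)$ is a non-zero $\bbZ_p[\Pi_\cQ]$-submodule. It spans $\fra$, by irreducibility, and so is Zariski dense in $\fra$. For $u\in U$ we have $x(ug)=x(u)+x(g)$. There are only finitely many relevant $s$, so we can choose $u$ with
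\[ \tr(N_s\,x(ug))\neq0\quad\text{for every relevant }s. \]
The left side vanishes on coboundaries, because $N_s$ commutes with $\varrho_z(g)$ and $\epsilon(g)=1$. Add to $\cQ$ a sequence of primes with Frobenius element $ug$. Its parameter $s$ is relevant, by $(\dagger)$ and Proposition \ref{prop_limit}(4).

The space $H^1(\Pi_\cQ,\fra_z(1))$ is finite-dimensional. Repeating this construction, we obtain a datum $\cQ'\supset\cQ$, with a finite set $I$ of new indices, such that the map
\begin{equation}\label{eq_injective}
H^1(\Pi_\cQ,\fra_z(1))\to\Qbar_p^{\,I},\qquad x\mapsto\bigl(\tr(N_{s_i}x(\phi_i))\bigr)_{i\in I}
\end{equation}
is injective.

Take $\varrho'$, $\cY'=\Spec B'$ and $y_0$ as in $(\dagger)$, and identify $\varrho_z$ with $\varrho'_{y_0}$ and $J$ with $J'$. For $i\in I$, let $e_{i,a}\in M_n(B')$ be the projectors onto the eigenspaces of $\phi_i^\flat$, and put $N_i=\sum_a\kappa_{s_i}(a)e_{i,a}$. Replace $\cY'$ by an open neighbourhood of $y_0$ on which each $\phi_i$ is regular semisimple in $J^\circ$, and each form $\tr(N_i\,\cdot\,)$ is non-zero on $\fra$.

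The unipotent part of $\varrho_{\cY'}(\sigma_i)$ lies in the connected centralizer of $\varrho_{\cY'}(\phi_i)$ in $J$. This is a torus, so the unipotent part is trivial. Proposition \ref{prop_limit}(4) now gives
\begin{equation}\label{eq_inertia}
\varrho_{\cY'}(\sigma_i)=\sum_a(1+t_i)^{\kappa_{s_i}(a)}e_{i,a}.
\end{equation}
At each point $y$ we have $\fra=\frt_i\oplus(\phi_i-1)\fra$, where $\frt_i$ is a Cartan subalgebra. The decomposition is orthogonal for the trace form, and by (\ref{eq_inertia}) the group $D_i$ acts trivially on $\frt_i$. Projection to $\frt_i$ identifies both $H^1(D_i,\fra_y)$ and $H^1(D_i,\fra_y(1))$ with $\Hom(D_i,\frt_i)$. Up to a non-zero scalar, the local pairing is then
\begin{equation}\label{eq_pairing}
(\xi,x)\mapsto\tr\bigl(\xi(\sigma_i)x(\phi_i)-\xi(\phi_i)x(\sigma_i)\bigr).
\end{equation}
The matrix $N_i$ is orthogonal to $(\phi_i-1)\fra$, so its orthogonal projection $\overline N_i$ to $\frt_i$ is non-zero.

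\medskip
\emph{Step 4: the dual Selmer group.} We define local conditions for $\fra_y$ as follows. At $p$ we take the Bloch--Kato subspace $H^1_f$. At the other primes of $\Sigma$, and at the indices of $\cQ$, we take the classes which are trivial on inertia. At $i\in I$ we take the classes $\xi\in\Hom(D_i,\frt_i)$ for which $\xi(\sigma_i)$ is a multiple of $\overline N_i$. In these three cases, $\dim\cL_v-\dim\fra_y^{D_v}$ equals $d^-$, $0$ and $1$ respectively. Here we use that $d^-$ and $d^c$ take the same values on $\cY'$ as on $\cY$, since both families contain $\varrho_z$.

We claim that $H^1_{\cL^\perp}(\fra_y(1))=0$ for $y$ in an open neighbourhood of $y_0$. By (\ref{eq_pairing}), a cocycle $x:\Pi_{\cQ'}\to\fra_y(1)$ whose class lies in this group satisfies
\begin{equation}\label{eq_conditions}
x(\sigma_i)\in(\phi_i-1)\fra,\qquad\tr(N_i\,x(\phi_i))=0\qquad(i\in I).
\end{equation}
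In particular, all coboundaries satisfy these conditions.

A cocycle is given by its values on topological generators, subject to linear equations with coefficients in $\bbZ_p[[\Pi_{\cQ'}]]$. This ring acts on $\fra(1)\otimes B'$, by Proposition \ref{prop_limit}(3). The spaces $(\phi_i-1)\fra$ form subbundles over $\cY'$. So the dimension of the space of cocycles satisfying (\ref{eq_conditions}) is upper semicontinuous in $y$. The dimension of the space of coboundaries is lower semicontinuous. It therefore suffices to show that the two spaces agree at $y_0$.

At $y_0$ the element $\sigma_i$ acts trivially. It commutes with $\phi_i$, so $x(\sigma_i)$ is fixed by $\phi_i$. The first condition in (\ref{eq_conditions}) then forces $x(\sigma_i)=0$. Thus $x$ factors through $\Pi_\cQ$, and it is a coboundary because (\ref{eq_injective}) is injective. This proves the claim.

\medskip
\emph{Step 5: Selmer classes.} For $i\in I$, extend the derivation $\partial_i=(1+t_i)\,\partial/\partial t_i$ of $\Lambda'$ to $\Frac B'$. After inverting one non-zero element, we may assume that the $\partial_i$ preserve $B'$. Define cocycles with values in $M_n(B')$ by
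\[ \xi_i(\gamma)=\partial_i(\varrho_{\cY'}(\gamma))\,\varrho_{\cY'}(\gamma)^{-1}. \]
Evaluating at $y$ and projecting orthogonally to $\fra$ gives classes in $H^1(\Pi_{\cQ'},\fra_y)$. We check the local conditions, for $y$ in a non-empty open set.

The first order deformation $(1+\varepsilon\xi_{i,y})\varrho'_y$ is a module over the algebra $R'$ attached to $\cQ'$, and $\Lambda'$ acts on it through a finite $\cO$-algebra. It is crystalline by Proposition \ref{prop_limit}(3). So the class lies in $H^1_f$ at $p$.

Now let $v$ be another prime of $\Sigma$, or an index of $\cQ$. Over an algebraic closure of $\Frac B'$, the action of inertia at $v$ is conjugate to one whose entries are killed by $\partial_i$. For $v\in\Sigma$ this follows from Grothendieck's monodromy theorem: the action is given by a representation of a finite group and a commuting nilpotent operator, and such a pair can be defined over $\Qbar$. For an index $l$ of $\cQ$ it follows from the Jordan normal form, since the eigenvalues of $\sigma_l$ are powers of $1+t_l$. So the restriction of $\xi_i$ to inertia is a coboundary over $\Frac B'$, and hence over a non-empty open subset of $\cY'$.

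Finally let $l\in I$. Differentiate (\ref{eq_inertia}), and use the identity $e_{l,b}\,\partial_i(e_{l,a})\,e_{l,b}=0$. This shows that the projection of $\xi_i(\sigma_l)$ to $\frt_l$ is $\overline N_l$ if $l=i$, and is $0$ otherwise. Our classes therefore satisfy the conditions at $I$, and are linearly independent.

Choose a point $y$ in all the open sets above such that $\varrho'_y$ has Zariski dense image. Then $\fra_y$ is irreducible of dimension greater than $1$, and it is self-dual by the trace form. Lemma \ref{lem_GW} and Step 4 give
\[ |I|\leq\dim H^1_\cL(\fra_y)=|I|+d^--d^c. \]
Hence $d^c\leq d^-$, as required.
\end{proof}

\section{Self-duality in the cohomology of Shimura varieties}\label{sec_proofs}

It remains to pass from $J$ to the monodromy group of $\varrho_0$.

\begin{theorem}\label{thm_kuga}
Let $Z$ be as in \S\ref{sec_geometry}. There is a finite Galois extension $F_1/\bbQ$ such that, for almost all $p\in\cP(F_1)$, every adjoint factor of $H^\ast(Z)$ is polarizable and regular.
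\end{theorem}

\begin{proof}
We use induction on $\dim S$. In dimension $0$ all the monodromy is potentially abelian, and there are no adjoint factors. In general, by $(\ast)$, Lemma \ref{lem_reduction}(3) and the induction hypothesis, we can choose $F_1$ so that the following hold for almost all $p\in\cP(F_1)$:
\begin{itemize}
\item The adjoint factors of $H_c^\ast$ of every boundary stratum are polarizable and regular.
\item The conclusions of Proposition \ref{prop_good_primes} hold for $Z$, $F$ and the integer $\beta$ of Lemma \ref{lem_direction}.
\item Condition (\ref{eq_large}) holds.
\end{itemize}

Fix such a prime, and suppose that an adjoint factor $\frb$ of $H^\ast(Z)$ fails to be polarizable or fails to be regular. By Lemma \ref{lem_reduction}(1), it is an adjoint factor of a constituent $\rho$ of $H^\ast_c(S,R^jf_\ast\Qbar_p)$ for some $j$. By Lemma \ref{lem_reduction}(2), any constituent in degree $i$ which has $\frb$ as an adjoint factor has weight exactly $i+j$. In particular $\rho$ occurs in only one degree. For a suitable choice of $\ffrm$, it therefore satisfies the hypothesis of Theorem \ref{thm_odd}. We apply that theorem with the element $g_0$ of Proposition \ref{prop_good_primes}, and obtain $J$ and $\varrho_0$.

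Let $H\subset J$ be the Zariski closure of the image of $\varrho_0$. It is a quotient of the monodromy group of $H^\ast(Z)$, so it inherits the cocharacters $w$ and $\mu$ and the element $h$ of Proposition \ref{prop_good_primes}. We view $\frb$ as an ideal of $\frh$. Let $\frj_1$ be the ideal of $\frj$ which it generates. This ideal is semisimple. It is stable under $H$ and $J^\circ$, hence under $J$.

The irreducible representation $\frb$ projects injectively to each adjoint factor of $J$ contained in $\frj_1$. So $g_0$ has an eigenvalue of order greater than $\beta$ on each of them. By Theorem \ref{thm_odd}, $c$ acts on $\frj_1$ as a Chevalley involution, and the centralizer $\frt$ of $\mu$ in $\frj_1$ is a Cartan subalgebra. The centralizer $\frb\cap\frt$ of $\mu$ in $\frb$ is then abelian, so it is a Cartan subalgebra of $\frb$. Thus $\frb$ is regular.

We next show that $w$ centralizes $\frj_1$. Write $dw=w_1+w_2$, where $w_1\in\frj_1$ and $w_2$ centralizes $\frj_1$. Both terms are fixed by $H$, and are semisimple with rational eigenvalues. The space of $\varrho_0$ is a sum of irreducible $\frj_1$-modules $V$ on which $w_2$ is a scalar. It suffices to show that $w_1$ acts as $0$ on each $V$.

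If $\frb$ acts trivially on $V$, then so does $\frj_1$. Suppose that it does not. The constituents of $\varrho_0$ all occur in one degree $i$. They have weight at most $i+j$, and $\frb$ acts trivially on those of smaller weight. Hence $\frb$ acts non-trivially on exactly one eigenspace of $w_1$ in $V$, and the corresponding eigenvalue $b$ is the largest. Now $c$ fixes $w_1$ and preserves $\frb$, and $V\circ c\cong V^\vee$ as $\frj_1$-modules. This forces $b=-b$, so $b=0$. Since $w_1$ has trace $0$ on $V$, it acts as $0$.

Let $\mu_1\in\frt$ be the projection of $d\mu$ to $\frj_1$. Since $w_1=0$, the relation $h\mu h^{-1}=w\mu^{-1}$ gives $\Ad(h)\mu_1=-\mu_1$. Since $h\in\varrho_0(c)H^\circ$, the automorphism $\Ad(h)$ of $\frj_1$ lies in the duality class. Let $\theta$ be an automorphism of $\frj_1$ acting as $-1$ on $\frt$. Then $\theta^{-1}\Ad(h)$ is inner and fixes the regular element $\mu_1$, so it acts trivially on $\frt$. Therefore $h$ acts as $-1$ on $\frt$, and in particular on the Cartan subalgebra $\frb\cap\frt$ of $\frb$. The actions of $h$ and $c$ on $\frb$ differ by an inner automorphism, so $\frb$ is polarizable. This contradicts the choice of $\frb$.
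\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_monodromy}]
If the Shimura variety has dimension $0$, then $\mathsf H_p$ has no adjoint factors, and there is nothing to prove. Otherwise, choose $Z$ as in Lemma \ref{lem_reduction}(3), and let $\cP$ be the set of primes supplied by Theorem \ref{thm_kuga}. It has positive density. Theorem \ref{thm_monodromy} follows at once.

If $\rho$ appears in $\mathsf H_p$, then its adjoint factors are adjoint factors of $H^\ast(Z)$. If $p\in\cP$, we conclude by Lemma \ref{lem_twist}. If $\rho$ belongs to a compatible system, then it has a companion at some $p'\in\cP$, and we conclude by Proposition \ref{prop_transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
The representations $r_{p,\iota}(\pi)$ form a compatible system, which gives (1). The Tate modules in (2) and (3) form compatible systems, and are strongly irreducible by Faltings's theorem \cite{Fal83}.

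In case (2), Theorem \ref{thm_main} would give $V_pA^c\cong V_pA\otimes\chi$. Taking determinants shows that $\chi^2=1$, so $A$ and $A^c$ would be isogenous over $\Qbar$. The curve with $j$-invariant $1/(2+i)$ has potentially multiplicative reduction at $2+i$, while its conjugate has potentially good reduction there. So it satisfies the hypotheses of (2).

In case (3), suppose that $V_pA$ appears, and take $p'\in\cP$. By Proposition \ref{prop_transfer}(1) and Theorem \ref{thm_kuga}, the adjoint factors of $V_{p'}A$ are regular. On an irreducible representation of a connected reductive group, the highest weight of a regular cocharacter has multiplicity one. But both Hodge--Tate weights of $V_{p'}A$ have multiplicity $\dim A\geq2$, a contradiction.
\end{proof}

\begin{thebibliography}{DHKZ24}

\bibitem[BK98]{BK} C.~J. Bushnell and P.~C. Kutzko. Smooth representations of reductive $p$-adic groups: structure theory via types. \emph{Proc. London Math. Soc.} 77 (1998).

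\bibitem[CG18]{CG} F.~Calegari and D.~Geraghty. Modularity lifting beyond the Taylor--Wiles method. \emph{Invent. Math.} 211 (2018).

\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris and R.~Taylor. Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations. \emph{Publ. Math. IH\'ES} 108 (2008).

\bibitem[Del79]{Del} P.~Deligne. Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques. \emph{Proc. Sympos. Pure Math.} 33, Part 2, 1979.

\bibitem[DHKZ24]{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang. Igusa stacks and the cohomology of Shimura varieties. arXiv:2408.01348. See also Part II, arXiv:2603.24921.

\bibitem[Fal83]{Fal83} G.~Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.} 73 (1983).

\bibitem[Fal89]{Fal89} G.~Faltings. Crystalline cohomology and $p$-adic Galois-representations. In \emph{Algebraic analysis, geometry, and number theory}, Johns Hopkins Univ. Press, 1989.

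\bibitem[FL82]{FL} J.-M. Fontaine and G.~Laffaille. Construction de repr\'esentations $p$-adiques. \emph{Ann. Sci. \'ENS} 15 (1982).

\bibitem[FS21]{FS} L.~Fargues and P.~Scholze. Geometrization of the local Langlands correspondence. arXiv:2102.13459.

\bibitem[HLTT16]{HLTT} M.~Harris, K.-W. Lan, R.~Taylor and J.~Thorne. On the rigid cohomology of certain Shimura varieties. \emph{Res. Math. Sci.} 3 (2016).

\bibitem[Hui13]{Hui} C.~Y. Hui. Monodromy of Galois representations and equal-rank subalgebra equivalence. \emph{Math. Res. Lett.} 20 (2013).

\bibitem[Ill02]{Ill} L.~Illusie. An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic \'etale cohomology. \emph{Ast\'erisque} 279 (2002).

\bibitem[JT19]{JT} C.~Johansson and J.~A. Thorne. On subquotients of the \'etale cohomology of Shimura varieties. arXiv:1908.10429.

\bibitem[Kos21]{Kos} T.~Koshikawa. Eichler--Shimura relations for local Shimura varieties. arXiv:2106.10603.

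\bibitem[Kot92]{Kot92} R.~E. Kottwitz. On the $\lambda$-adic representations associated to some simple Shimura varieties. \emph{Invent. Math.} 108 (1992).

\bibitem[KS23]{KS} A.~Kret and S.~W. Shin. Galois representations for general symplectic groups. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem[Liu07]{Liu} T.~Liu. Torsion $p$-adic Galois representations and a conjecture of Fontaine. \emph{Ann. Sci. \'ENS} 40 (2007).

\bibitem[LP92]{LP} M.~Larsen and R.~Pink. On $\ell$-independence of algebraic monodromy groups in compatible systems of representations. \emph{Invent. Math.} 107 (1992).

\bibitem[Mor10]{Mor10} S.~Morel. \emph{On the cohomology of certain noncompact Shimura varieties}. Ann. of Math. Studies 173, 2010.

\bibitem[Niz06]{Niz} W.~Nizio{\l}. Toric singularities: log-blow-ups and global resolutions. \emph{J. Algebraic Geom.} 15 (2006).

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.

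\bibitem[NT23]{NT} J.~Newton and J.~A. Thorne. Adjoint Selmer groups of automorphic Galois representations of unitary type. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem[Pan22]{Pan} L.~Pan. The Fontaine--Mazur conjecture in the residually reducible case. \emph{J. Amer. Math. Soc.} 35 (2022).

\bibitem[Pin90]{Pink} R.~Pink. \emph{Arithmetical compactification of mixed Shimura varieties}. Bonner Math. Schriften 209, 1990.

\bibitem[PT15]{PT} S.~Patrikis and R.~Taylor. Automorphy and irreducibility of some $l$-adic representations. \emph{Compos. Math.} 151 (2015).

\bibitem[Ric88]{Ric} R.~W. Richardson. Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups. \emph{Duke Math. J.} 57 (1988).

\bibitem[Sch15]{Sch15} P.~Scholze. On torsion in the cohomology of locally symmetric varieties. \emph{Ann. of Math.} 182 (2015).

\bibitem[Sch18]{Sch18} P.~Scholze. On the $p$-adic cohomology of the Lubin--Tate tower. \emph{Ann. Sci. \'ENS} 51 (2018).

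\bibitem[Ser81]{Ser} J.-P. Serre. Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981. In \emph{{\OE}uvres IV}, Springer, 2000.

\bibitem[Swe20]{Swe} N.~Sweeting. Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory. arXiv:2012.11771.

\bibitem[Tho22]{Tho} J.~A. Thorne. On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations. arXiv:2207.04925.

\bibitem[Vin96]{Vin} E.~B. Vinberg. On invariants of a set of matrices. \emph{J. Lie Theory} 6 (1996).

\bibitem[Whi22]{Whi} D.~Whitmore. The Taylor--Wiles method for reductive groups. arXiv:2205.05062.

\end{thebibliography}

\end{document}
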